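\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Passive cancellation of vibration phase noise in Mach-Zehnder atom interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seismic noise lowers the fringe visibility of three-grating atom interferometers, largely through the Sagnac effect. The usual passive remedy is a stiff rail on a soft suspension. We determine how far this noise can be reduced by any linear structure of masses, springs, dampers and levers, with moment of inertia $J$ and static compliance $C$. The answer depends on $\Lambda=\pi\sqrt{CJ}/(4LT)$, where $L$ and $T$ are the distance and the time of flight between gratings. For white angular velocity noise, no suspension of a rigid or symmetric rail makes the phase variance decrease faster than $1/\Lambda$. A support which deforms so as to follow the atoms reaches $e^{-4\Lambda}$, and this is optimal up to a constant factor. With one compliant grating, the optimum is obtained in closed form. With a relative spread $\epsilon$ of the times of flight, it is of order $\epsilon^2/\Lambda$. We apply these results to a thermal lithium interferometer, for which we also describe a simple mirror mount calculated to reduce the Sagnac noise spectrum more than forty times from 5 to 170 Hz.
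\end{abstract}

\section{Introduction}

The inertial sensitivity which makes atom interferometers good accelerometers and gyrometers \cite{clauser,schmiedmayer} also exposes them to the vibrations of the laboratory. Early three-grating instruments used servo-loops to keep the gratings aligned \cite{keith,giltner}, and the dephasing caused by prescribed grating motions has been calculated in \cite{schmiedmayer,stibor}. Miffre \emph{et al.} \cite{letter,long} derived these motions from the dynamics of an elastic rail on two supports. For their lithium interferometer in diffraction order $p$, they found a phase variance of $0.16p^2$ rad$^2$, of which $0.13p^2$ rad$^2$ is due to the Sagnac effect. They concluded that only a change of suspension could lower this dominant term. More recent methods measure the motion and correct the phase, either in real time \cite{lautier,castanet,sato} or afterwards \cite{rajagopalan}.

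In this letter, we replace the rail by an arbitrary passive structure and we minimize the phase noise at fixed inertia and static stiffness. The stiffness must be fixed because an arbitrarily soft suspension isolates perfectly but cannot hold the gratings in place. We first prove a limit on what any suspension of a rigid or symmetric rail can achieve. We then show that a structure which bends under rotation goes exponentially below this limit, and we prove that the exponent cannot be improved. We also treat the velocity dispersion, which was neglected in \cite{letter,long}.

Several ingredients are borrowed. Displacing the gratings to cancel an inertial phase is the principle of active compensation \cite{clauser,roberts}. Elastic deformations are balanced against each other in vibration-insensitive optical cavities \cite{notcutt}. Sum rules for passive systems \cite{bode}, and the synthesis of a response from many resonators \cite{milton,yang}, are standard tools, and quadratic optimization over passive controllers has been treated by convex methods \cite{scruggs}. To our knowledge, the passive cancellation of the Sagnac noise and the limits derived here are new.

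\section{Fringe visibility in the presence of phase noise}

If the phase $\Phi_p$ has Gaussian fluctuations, the visibility is \cite{schmiedmayer,letter}
\begin{equation}\label{vis}
\mathcal V=\mathcal V_{max}\exp\left[-\langle\Phi_p^2\rangle/2\right].
\end{equation}
When the variance depends on the atom velocity, the exponential must be averaged. By convexity, equation (\ref{vis}) with the averaged variance is then a lower bound on $\mathcal V$. We therefore take the variance as the quantity to be minimized.

\section{Inertial sensitivity with compliant grating supports}

The gratings $G_1$, $G_2$, $G_3$ are located at $z_j=-L,0,L$, with their wavevector $k_G$ along the horizontal $x$ axis. They are connected to a base which undergoes a small translation $x_0(t)$ and a small rotation $\theta(t)$ about the vertical axis through $G_2$. The two support motions of \cite{letter} are equivalent to these two variables. The position of $G_j$ is $x_j=x_0+z_j\theta+\xi_j$, where $\xi_j$ is its displacement relative to the base. An atom which crosses $G_3$ at time $t$ has the phase \cite{schmiedmayer}
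\begin{equation}
\Phi_p=pk_G\left[2x_2(t-T)-x_1(t-2T)-x_3(t)\right].
\end{equation}
We assume a single time of flight $T$ until stated otherwise. For a time dependence $e^{st}$, we put $\zeta=e^{-sT}$ and we write the mechanical response as $\xi_j=-s^2[\psi_j(s)x_0+\chi_j(s)\theta]$. Without any expansion in $T$, we get
\begin{align}
\Phi_p&=-pk_G\left[T^2A(s)\,s^2x_0+2LT\,R(s)\,s\theta\right],\\
T^2A&=\frac{(1-\zeta)^2}{s^2}-\left(\psi_3-2\zeta\psi_2+\zeta^2\psi_1\right),\label{A}\\
R&=R_0-\frac{s}{2LT}\left(\chi_3-2\zeta\chi_2+\zeta^2\chi_1\right),
\qquad R_0=\frac{1-\zeta^2}{2sT}.\label{R}
\end{align}
The usual acceleration and Sagnac phases correspond to $A=R=1$.

As in \cite{letter}, $x_0$ and $\theta$ are uncorrelated, so that their contributions add. If $S(\omega)$ is the two-sided spectrum of $\dot\theta$, the rotations contribute
\begin{equation}\label{N}
\langle\Phi_p^2\rangle_{rot}=(2pk_GLT)^2N^2,\qquad
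N^2=\frac1\pi\int_0^\infty S(\omega)|R(i\omega)|^2d\omega .
\end{equation}
We assume that the spectra of $\dot x_0$ and $\dot\theta$ are positive and bounded, and that $|\ln S|/(1+\omega^2)$ is integrable. We also assume that, for some $\beta\ge0$, the ratio $S/\omega^\beta$ lies between two positive constants near $\omega=0$. A positive $\beta$ describes supports which move together at low frequency. For white noise, i.e.\ constant $S$, we divide the variance by its value for gratings fixed to the base, which gives
\begin{equation}\label{eta}
\eta=\frac{2T}{\pi}\int_0^\infty|R(i\omega)|^2d\omega .
\end{equation}

\section{Theoretical analysis of the support dynamics}

We describe everything that moves relative to the base (suspension, rail, mounts and gratings) by a vector $q$ of relative coordinates, with $\xi_j=e_j^{\mathsf T}q$. The terms of the kinetic energy which contain $\dot q$ are $\frac12\dot q^{\mathsf T}\mathsf M\dot q+(a\dot x_0+b\dot\theta)^{\mathsf T}\dot q$, and the equation of motion is
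\begin{equation}\label{motion}
\mathsf M\ddot q+\mathsf D\dot q+\mathsf Kq=-a\ddot x_0-b\ddot\theta .
\end{equation}
The three matrices are real and symmetric, with $\mathsf M>0$, $\mathsf K>0$ and $\mathsf D\ge0$, and every mode is damped. This is our definition of a passive structure. It excludes servo-loops and spinning parts.

Let $M$ be the total mass and $J$ the total moment of inertia about the rotation axis. The kinetic energy is nonnegative for every $\dot q$, so that $a^{\mathsf T}\mathsf M^{-1}a\le M$ and $b^{\mathsf T}\mathsf M^{-1}b\le J$. The static compliance of $G_j$, i.e.\ its displacement per unit force applied to it, is $C_j=e_j^{\mathsf T}\mathsf K^{-1}e_j$. We require $C_j\le C$ for the three gratings and we define
\begin{equation}
\Lambda=\frac{\pi\sqrt{CJ}}{4LT},\qquad
\tau=\frac{\sqrt{CJ}}{2L}=\frac{2\Lambda T}{\pi}.
\end{equation}

\paragraph{A sum rule.}
With $\mathsf G(s)=(\mathsf Ms^2+\mathsf Ds+\mathsf K)^{-1}$, we have $\chi_j=e_j^{\mathsf T}\mathsf Gb$ and $\psi_j=e_j^{\mathsf T}\mathsf Ga$. The real symmetric matrix
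\[
\mathsf P(\omega)=-\frac2\pi\,\mathrm{Im}\,\mathsf G(i\omega)=\frac{2\omega}{\pi}\,\mathsf G^\dagger\mathsf D\mathsf G
\]
is nonnegative for $\omega>0$. The Kramers-Kronig relation reads $\mathsf G(s)=\int_0^\infty\omega\mathsf P\,d\omega/(\omega^2+s^2)$. Its limits $s\to0$ and $s\to\infty$ give $\int_0^\infty\mathsf P\,d\omega/\omega=\mathsf K^{-1}$ and $\int_0^\infty\omega\mathsf P\,d\omega=\mathsf M^{-1}$. In particular,
\begin{equation}\label{KK}
\chi_j(s)=\int_0^\infty\frac{\omega\,\nu_j(\omega)}{\omega^2+s^2}\,d\omega,
\qquad \nu_j=-\frac2\pi\,\mathrm{Im}\,\chi_j(i\omega)=e_j^{\mathsf T}\mathsf Pb .
\end{equation}
As $\mathsf P\ge0$, we have $\nu_j^2\le(e_j^{\mathsf T}\mathsf Pe_j/\omega)(\omega\,b^{\mathsf T}\mathsf Pb)$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{sum}
\int_0^\infty|\nu_j|\,d\omega\le\sqrt{CJ}.
\end{equation}
The same rule holds for $\psi_j$, with $M$ in place of $J$. For real $s>0$, equations (\ref{KK}) and (\ref{sum}) imply
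\begin{equation}\label{real}
|\chi_j(s)|\le\frac{L\tau}{s},\qquad
\int_0^\infty|\chi_j(s)|\,ds\le\frac\pi2\sqrt{CJ}=2LT\Lambda .
\end{equation}
These bounds do not depend on the number of coordinates. By Fatou's lemma, they also hold for a continuous rail, considered as the limit of its discretizations.

\paragraph{Realization of a given response.}
The sum rule has a converse. Let $\nu_1,\nu_2,\nu_3$ be real functions, with $\omega\nu_j$ square integrable, which have a common envelope $\rho$ such that
\begin{equation}\label{env}
|\nu_j|\le\rho,\qquad \int_0^\infty\rho\,d\omega\le\sqrt{CJ}.
\end{equation}
We divide $[0,\omega_{max}]$ into small intervals $I_k$ with centres $\omega_k$ and we put $\rho_k=\int_{I_k}\rho$. For each $\rho_k>0$, we place on the rotation axis a balanced rotor of inertia $J_k=J\rho_k/\int\rho$. It is tied to the base by a torsion spring $J_k(\omega_k^2+\kappa^2)$ and a damper $2\kappa J_k$. Light levers add the rotor angles $q_k$, so that $\xi_j=\sum_k\lambda_{jk}q_k$ with $\lambda_{jk}=\omega_k\int_{I_k}\nu_j$. The total inertia is at most $J$ and
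\[
C_j=\sum_k\frac{\lambda_{jk}^2}{J_k(\omega_k^2+\kappa^2)}
\le\sum_k\frac{\rho_k^2}{J_k}\le\frac1J\left(\int\rho\right)^2\le C .
\]
The response of this structure is the Laplace transform of $e^{-\kappa t}\sum_k(\int_{I_k}\nu_j)\sin\omega_kt$.

The time derivative of this function tends in $L^2(0,\infty)$ to $\int_0^\infty\omega\nu_j\cos\omega t\,d\omega$, when three limits are taken in turn. We first refine the intervals, using dominated convergence. We then let $\kappa\to0$, noting that the term produced by differentiating $e^{-\kappa t}$ has a norm at most $\sqrt{\kappa/2}\int\rho$. We finally let $\omega_{max}\to\infty$, using Plancherel's theorem. Since $S$ is bounded, the variance tends to the value calculated from equation (\ref{KK}).

Every response which satisfies (\ref{env}) can thus be approached as closely as desired. Below, ``reached'' is meant in this sense. The construction neglects the masses of the levers and gratings, whereas the lower bounds do not. The functions $\psi_j$ are realized in the same way by point masses sliding along $x$ at $z=0$. These sliders do not respond to $\theta$, the rotors do not respond to $x_0$, and the two compliances add.

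\section{The lowest phase noise due to vibrations}

We will use Lobachevsky's formula for an even function $f$ of period $\pi$,
\begin{equation}\label{lob}
\int_0^\infty\frac{f(x)}{x^2}\,dx=\int_0^{\pi/2}\frac{f(x)}{\sin^2x}\,dx ,
\end{equation}
which follows from $\sum_n(x+n\pi)^{-2}=1/\sin^2x$.

\paragraph{One compliant grating.}
Let $G_1$ and $G_2$ be fixed to the base. By equation (\ref{A}), translations have no effect at any frequency if $\psi_3=(1-\zeta)^2/s^2$. This response is causal, and equation (\ref{lob}) gives
\[
\frac2\pi\int_0^\infty|\mathrm{Im}\,\psi_3|\,d\omega
=\frac8\pi\int_0^\infty\frac{\sin^2(\omega T/2)\,|\sin\omega T|}{\omega^2}\,d\omega=\frac{4T}{\pi}.
\]
The translation noise can therefore be made arbitrarily small if and only if
\begin{equation}\label{trans}
CM\ge16T^2/\pi^2 .
\end{equation}
Sufficiency follows from the construction above. For necessity, if the variance tends to zero, a subsequence of the responses converges almost everywhere to $\psi_3$, and Fatou's lemma applies to the sum rule.

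We turn to rotations, with white noise. We put $x=2\omega T$ and $g(x)=\pi\omega^2\nu_3/(2L)$, so that $\mathrm{Re}\,R=[\sin x-g(x)]/x$. Since $R$ is the transform of a real causal function, its real and imaginary parts contribute equally to equation (\ref{eta}). By the sum rule and its converse, the problem is to minimize
\begin{equation}
\eta=\frac2\pi\int_0^\infty\frac{(\sin x-g)^2}{x^2}\,dx
\qquad\mbox{subject to}\qquad\int_0^\infty\frac{|g|}{x^2}\,dx\le\Lambda .
\end{equation}
For $0<\alpha<\pi/2$, the quantity $(\sin x-g)^2+2|g|\sin\alpha$ is minimized at each $x$ by
\[
g=\mathrm{sgn}(\sin x)\,\max\left(|\sin x|-\sin\alpha,\,0\right).
\]
This function is therefore the global minimizer when $\alpha$ is chosen to saturate the constraint. It vanishes near $x=0$, so that $\omega\nu_3$ is square integrable. Equation (\ref{lob}) evaluates both integrals and gives the exact optimum for every $\Lambda>0$:
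\begin{equation}\label{exact}
\Lambda=\ln\cot\frac\alpha2-\cos\alpha,\qquad
\eta_{min}=\frac{2\alpha+\sin2\alpha}{\pi}.
\end{equation}
For large $\Lambda$, $\eta_{min}\simeq(8/\pi e)\,e^{-\Lambda}$.

The origin of the exponential is simple. To cancel the Sagnac phase, the grating must be displaced in proportion to $\dot\theta$, which requires $\nu_3\propto1/\omega$. Each octave then uses the same share of the sum rule, and the cancellation can extend from $1/T$ down to about $e^{-\Lambda}/T$.

\paragraph{Lower bounds for all structures.}
We now allow three compliant gratings and a general spectrum. By spectral factorization \cite{koosis}, there is a function $W$, bounded and analytic for $\mathrm{Re}\,s>0$, such that $|W(i\omega)|^2=S(\omega)$ and
\[
\ln W(s)=\frac1\pi\int_0^\infty\frac{s\ln S(\omega)}{s^2+\omega^2}\,d\omega\qquad(s>0).
\]
The factor $\omega^\beta$ of $S$ contributes $\frac\beta2\ln s$ to this integral, and our assumptions make the remainder bounded for $0<s\le1/T$. Hence $W(s)\ge ws^{\beta/2}$ on this interval, where $w>0$ depends only on $S$ and $T$.

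The product $WR$ is the Laplace transform of a causal function of $L^2$ norm $N$, so that $|W(s)R(s)|\le N/\sqrt{2s}$ by the Cauchy-Schwarz inequality. Defining a frequency $\omega_c$ by $N^2=2w^2\omega_c^{1+\beta}$, we obtain
\begin{equation}\label{point}
|R(s)|\le(\omega_c/s)^{(1+\beta)/2}\qquad(0<s\le1/T).
\end{equation}
For white noise, $w^2=S$ and $\eta=4\omega_cT$.

Equations (\ref{R}) and (\ref{real}) give $\int_0^\infty|R-R_0|\,ds/s\le4\Lambda$, and we have $R_0(s)\ge1-sT$. If $\omega_c<1/T$, it follows that
\[
\ln\frac1{\omega_cT}-1\le\int_{\omega_c}^{1/T}R_0\,\frac{ds}{s}
\le4\Lambda+\int_{\omega_c}^{1/T}|R|\,\frac{ds}{s}\le4\Lambda+2 .
\]
Every passive structure therefore satisfies
\begin{equation}\label{lower}
\omega_cT\ge e^{-3-4\Lambda},
\end{equation}
the case $\omega_c\ge1/T$ being trivial.

We call a structure \emph{aligned} if rotations leave the three gratings on a straight line, i.e.\ if $\chi_1+\chi_3=2\chi_2$. A rigid rail on any passive suspension is aligned. So is any elastic structure symmetric about $G_2$, including that of \cite{letter}. For such structures, the bracket in equation (\ref{R}) equals $(1-\zeta)(\chi_3-\zeta\chi_1)$. With $1-\zeta\le sT$, equation (\ref{real}) gives
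\begin{equation}\label{alR}
R(s)\ge1-s(T+\tau).
\end{equation}
Using equation (\ref{point}) at $s=1/[3(T+\tau)]$, we find
\begin{equation}\label{aligned}
\omega_cT\ge\frac{4}{27\,(1+2\Lambda/\pi)}\qquad\mbox{(aligned structures)}.
\end{equation}
This limit holds whatever the number of isolation stages or tuned dampers.

\paragraph{Three compliant gratings.}
To reach the exponent in (\ref{lower}), we choose an integer $n>(1+\beta)/2$ and we put
\begin{equation}\label{design}
\begin{gathered}
h=\left(\frac{\gamma}{s+\gamma}\right)^n,\qquad F=\frac{L(1-\zeta^2)(1-h)}{s^2},\\
\chi_1=-\chi_2=\frac F4,\qquad \chi_3=\left(1-\frac\zeta2-\frac{\zeta^2}4\right)F .
\end{gathered}
\end{equation}
These functions are analytic for $\mathrm{Re}\,s\ge0$ and are $O(s^{-2})$ at infinity, so that they satisfy equation (\ref{KK}). Equation (\ref{R}) gives $R=hR_0$: the Sagnac phase passes through a low-pass filter of cutoff $\gamma$.

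The factor multiplying $F$ in $\chi_3$ equals $\frac14+\frac12(1-\zeta)+\frac14(1-\zeta^2)$. With $x=\omega T$, a common envelope is therefore $\rho=|F|\,(1+4|\sin\frac x2|+2|\sin x|)/(2\pi)$, and condition (\ref{env}) becomes
\begin{equation}\label{I}
I=\int_0^\infty|1-h|\,\frac{|\sin x|}{x^2}\left(1+4\left|\sin\frac x2\right|+2|\sin x|\right)dx\le4\Lambda .
\end{equation}
By equation (\ref{lob}), the last two terms contribute at most $(4+\pi)\sup|1-h|$. In the first term, we use $|\sin x|\le\min(x,1)$.

For $n=1$, $|1-h|=x/\sqrt{x^2+\gamma^2T^2}$, and splitting the first term at $x=1$ gives $I\le\mathrm{arsinh}(1/\gamma T)+5+\pi$. Moreover $|R_0|\le1$, so that $\eta\le\gamma T$. For $4\Lambda>5+\pi$, the optimum over all passive structures thus satisfies
\begin{equation}\label{white}
4e^{-3}\,e^{-4\Lambda}\le\eta_{min}\le\gamma T=\frac1{\sinh(4\Lambda-5-\pi)} .
\end{equation}
For any $n$, we have $|1-h|\le\min(n\omega/\gamma,\,1+\gamma/\omega,\,2)$. When $\gamma T<1$, splitting at $\omega=\gamma$ gives $I\le\ln(1/\gamma T)+n+10+2\pi$. We can again take $\gamma T$ proportional to $e^{-4\Lambda}$. As $S/\omega^\beta$ is bounded and $2n>1+\beta$, equation (\ref{N}) gives $N^2=O(\gamma^{1+\beta})$, which matches (\ref{lower}).

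\paragraph{Velocity dispersion.}
Let the time of flight $T'$ be distributed in $(0,2T]$, with mean $T$ and standard deviation $\epsilon T$. In equation (\ref{R}), $\zeta$ is replaced by $\zeta'=e^{-sT'}$, the normalization by $T$ being kept, and $N^2$ is averaged over $T'$. For real $s>0$, equation (\ref{real}) gives
\[
T\frac{\partial R}{\partial T'}=\zeta'^2-\frac{s^2}{L}\left(\zeta'\chi_2-\zeta'^2\chi_1\right)\ge1-4sT-2s\tau .
\]
At $s_0=1/(8T+4\tau)$, the right-hand side equals $1/2$, so that the variance of $R(s_0)$ over the beam is at least $\epsilon^2/4$. Equation (\ref{point}) holds for each velocity, and its average yields
\begin{equation}\label{disp}
N^2\ge\tfrac12\,w^2\epsilon^2s_0^{1+\beta}.
\end{equation}
For aligned structures, equation (\ref{alR}) becomes $R\ge(T'/T)[1-s(T'+\tau)]$. The mean of $R(s_0)$ is then at least $3/4$, and $N^2\ge\frac98w^2s_0^{1+\beta}$, without the factor $\epsilon^2$.

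Both bounds are reached up to constant factors. We take
\[
H=\frac{1+(n+1)s\tau_0}{(1+s\tau_0)^{n+1}},\quad
\chi_1=-\frac{L(1-H)}{s^2},\quad\chi_2=0,\quad\chi_3=-\chi_1+HF,
\]
where $F$ is built with the mean time $T$. Since $H=1+O(s^2)$, these functions are regular at $s=0$. We get
\[
R=H\left[hR_0+\frac{\zeta^2-\zeta'^2}{2sT}\right],\qquad
|R(i\omega)|\le|H|\left(|h|+\frac{|T'-T|}{T}\right).
\]
The envelope $\frac2\pi(|\chi_1|+|HF|)$ has an integral at most $cL[\tau_0+T+T\ln(1/\gamma T)]$, where $c$ depends only on $n$. This follows by scaling for $\chi_1$, and from the bound on $I$ for $HF$. For large $\Lambda$, condition (\ref{env}) is thus met with $\tau_0=c'\Lambda T$ and $\gamma T=e^{-c'\Lambda}$, where $c'>0$ is a small constant.

As $H$ is bounded and decreases like $(\omega\tau_0)^{-n}$, we obtain $N^2=O(\epsilon^2\tau_0^{-1-\beta}+\gamma^{1+\beta})$. The second term is the smaller one once $\Lambda$ exceeds a multiple of $1+\ln(1/\epsilon)$. If the term $HF$ is omitted from $\chi_3$, the structure is aligned, $|R|\le2|H|$ and $N^2=O(\tau_0^{-1-\beta})$.

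We have thus proved that, for large $\Lambda$, the lowest rotation noise is
\begin{equation}\label{main}
N^2_{min}\asymp
\begin{cases}
\Lambda^{-(1+\beta)}&\mbox{aligned structures, with or without dispersion},\\
e^{-4(1+\beta)\Lambda}&\mbox{all structures, single velocity},\\
\epsilon^2\Lambda^{-(1+\beta)}&\mbox{all structures, relative spread }\epsilon .
\end{cases}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $S$ and $T$. The gain over the best aligned structure grows exponentially with $\Lambda$ for a single velocity, and it saturates at order $1/\epsilon^2$ for a real beam.

For a single velocity, translations can be cancelled at the same time. By equation (\ref{trans}), sliders of total mass $M_0$ add a compliance $16T^2/(\pi^2M_0)$ to $G_3$. It is enough to replace $\Lambda$ in the constructions by $\Lambda'=[\Lambda^2-J/(M_0L^2)]^{1/2}$.

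\section{Application to the Toulouse lithium interferometer}

We use the parameters of \cite{letter}: $L=0.605$ m, $T=5.7\times10^{-4}$ s, and a pendular resonance at $\omega_{osc}/2\pi=40$ Hz with $Q_{osc}=16$. As in the simplified formula of that paper, the outer gratings are at the ends of the rail, which rotates as a rigid body. Its response is $R=R_0H_r$, where
\[
H_r=\frac{\omega_r^2+\Gamma s}{\omega_r^2+\Gamma s+s^2},\qquad
\omega_r=\sqrt3\,\omega_{osc},\qquad\Gamma=\frac{3\omega_{osc}}{Q_{osc}}=47\mbox{ s}^{-1}.
\]
For white noise, this gives $\eta\approx T(\omega_r^2/\Gamma+\Gamma)$.

\paragraph{Comparison at equal inertia and stiffness.}
For this rail, $J=ML^2/3$ and $C=2/(M\omega_{osc}^2)$, so that $\Lambda=4.48$. Dumbbell rotors of radius $L$ provide the same $J$ with a mass $M/3$. This leaves $M_0=2M/3$ for the sliders, and $\Lambda'=4.42$. For white noise and a single velocity, we obtain the following values. The last two are calculated with $\Lambda'$, so that translations are cancelled too.
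\begin{center}
\begin{tabular}{lc}
\hline
Structure, at the same $M$, $J$ and $C$ & $\eta$\\
\hline
Rail and suspension of \cite{letter} & $\approx2.3$\\
Any aligned structure, equation (\ref{aligned}) & $>0.15$\\
Optimal mount of $G_3$ alone, equation (\ref{exact}) & $0.011$\\
Three compliant gratings, equation (\ref{white}) & $<1.5\times10^{-4}$\\
\hline
\end{tabular}
\end{center}

The last design, for which $\gamma=0.25$ s$^{-1}$, can also be compared with the rail for an arbitrary spectrum. Since $1/|H_r|\le1+\omega/\Gamma$, the ratio of the two phase noise spectra is at most $\gamma^2(1/\omega+1/\Gamma)^2$. This is less than $7\times10^{-4}$ over the whole range $2$--$10^3$ Hz used in \cite{letter}. The Sagnac estimate $0.13p^2$ rad$^2$ is multiplied by at most this factor, and the translation terms are cancelled. Over the same range, the total of $0.16p^2$ rad$^2$ becomes
\begin{equation}\label{num}
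\langle\Phi_p^2\rangle<10^{-4}\,p^2\mbox{ rad}^2 .
\end{equation}
This is an ideal figure, which assumes many oscillators, massless linkages and gratings, and a single velocity.

\paragraph{A simple mount.}
A large reduction is possible with only two moving parts, and with the mirror mass included. We now take as the base the existing rail, treated as rigid and with a given motion. The mirror which forms $G_3$ has a mass $m$ and is held by a translation flexure of stiffness $k$. A balanced bar, of inertia $J_b$ and absolute angle $\varphi$, turns freely on a vertical pivot at $z=L-\ell$. A viscous damper $\mu$ couples its end to the mirror. The bar is an inertial reference, as in beam rotation sensors \cite{brs}, and the coupling is a passive form of the skyhook damper \cite{skyhook}. With $v=\dot\xi_3+\ell(\dot\theta-\dot\varphi)$, the equations of motion are
\[
m(\ddot x_0+L\ddot\theta+\ddot\xi_3)=-k\xi_3-\mu v,\qquad J_b\ddot\varphi=\ell\mu v .
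\]
We choose
\begin{equation}
k=m/T^2,\qquad\mu=3m/(2T),\qquad\ell=4L/3,
\end{equation}
and we put $\sigma=sT$, $\gamma=\mu\ell^2/J_b$, $h=\gamma/(s+\gamma)$ and $\Delta=1+\frac32\sigma(1-h)+\sigma^2$. Eliminating $\varphi$ gives $v=s(1-h)(\xi_3+\ell\theta)$, and then
\[
\Delta\,\xi_3=-\sigma^2x_0-L\left[\sigma^2+2\sigma(1-h)\right]\theta .
\]
The acceleration response $A=(1-\zeta)^2/\sigma^2-1/\Delta$ vanishes at zero frequency, and $|A|\simeq\omega T/2$ for $\gamma\ll\omega\ll1/T$. The rotation response is $R=R_0-(1-h+\sigma/2)/\Delta$. As can be checked by integration by parts, it satisfies
\[
\Delta\,R=\frac{1+3\zeta^2}{4}\,h+\frac{\sigma^2}{4}\int_0^2t(t-1)e^{-\sigma t}dt .
\]
On the imaginary axis, $|1+\frac32\sigma+\sigma^2|\ge1$ and $|\sigma h|\le\gamma T$. Also, $\int_0^2|t(t-1)|\,dt=1$. For $\gamma T<2/3$, we therefore have at all frequencies
\begin{equation}\label{mount}
|R(i\omega)|\le\frac{\gamma/\omega+(\omega T)^2/4}{1-3\gamma T/2}.
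\end{equation}

With $m=10$ g and $J_b=6$ kg\,m$^2$, we find $k=3.1\times10^4$ N/m, $\mu=26$ N\,s/m and $\gamma=2.9$ s$^{-1}$. The bound (\ref{mount}) is convex in $\omega$ and is below $0.1$ at 5 Hz and at 170 Hz, hence everywhere in between. This band contains the excess seismic noise reported in \cite{long} and both suspension resonances.

Velocity dispersion adds to $R$ the term $(\zeta^2-\zeta'^2)/(2sT)$. Its variance is at most $\epsilon^2$ and, by Taylor's formula, the modulus of its mean is at most $\epsilon^2\omega T$. For an assumed spread $\epsilon=0.1$, the beam average of $|R|^2$ is below $0.107^2+0.01<0.022$ throughout the band. The Sagnac noise spectrum is thus reduced more than forty times. This mount is softer along $x$ than the original supports, so that it is not part of the comparison at equal $C$, and it does not correct the bending of the rail itself.

\section{Conclusion}

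We have extended the rail model of \cite{letter} to all passive structures described by equation (\ref{motion}), and we have found the lowest phase noise allowed by their inertia and static stiffness. The Sagnac noise can be lowered without a softer suspension, by letting the support bend so that the gratings follow the atoms. The optimum is exact for one compliant grating and white noise, equation (\ref{exact}). In the general case, it is given up to constant factors by equation (\ref{main}). These factors are not sharp, and the two sides of (\ref{white}) remain far apart.

The results are theoretical and the proposed mount has not been built. Pivot friction, tuning errors and parasitic mirror tilts would have to be studied in an experiment. The method also removes true inertial signals in the compensated band. It is therefore best suited to measurements of non-inertial phases, where it should allow higher diffraction orders to be used with a good visibility.

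\end{document}
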